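# Unrolling and sorting: an elementary proof of Nagao's wall-crossing formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nagao's wall-crossing formula for framed modules over the noncommutative crepant resolutions of $xy=z^{N_1}w^{N_0}$. A torus-fixed module unrolls from the cyclic quiver to a finite line. On the line, the stability parameter is a list of real numbers, and taking a cokernel exchanges two adjacent entries. Once the list is sorted, the stable objects are chains of monomial ideals in two variables, which we count directly. The same argument covers every chamber, on both sides of the imaginary wall.

## 1. The theorem

Let $N\ge1$, and let $(t_i)_{i\in\mathbb Z+\frac12}$ be an $N$-periodic sequence whose terms are the variables $z,w$ of $S=\mathbb C[z,w]$. Consider the quiver with vertex set $\mathbb Z/N$, arrows
$$x_i\colon i-\tfrac12\to i+\tfrac12,\qquad y_i\colon i+\tfrac12\to i-\tfrac12\qquad(i \bmod N),$$
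and a loop $r_k$ at each vertex $k$ with $t_{k-1/2}=t_{k+1/2}$.

Put $\rho_i^-=r_{i-1/2}$ if that loop exists, and $\rho_i^-=x_{i-1}y_{i-1}$ otherwise. Put $\rho_i^+=r_{i+1/2}$ if that loop exists, and $\rho_i^+=y_{i+1}x_{i+1}$ otherwise. Let $A$ be the path algebra modulo the relations
$$x_i\rho_i^-=\rho_i^+x_i,\qquad \rho_i^-y_i=y_i\rho_i^+,\qquad x_{k-1/2}\,y_{k-1/2}=y_{k+1/2}\,x_{k+1/2}\ \text{ if $k$ has a loop}.\tag{1}$$
This is the algebra $A_\sigma$ of [N1, §1.2]. The dictionary is $x_i=h_i^+$, $y_i=h_i^-$, and $t_i=z$ or $w$ according as $\sigma_y(i)=1$ or $0$.

A *framed module* is a finite-dimensional $A$-module $V$ with a vector $v\in V_0$. For $\zeta\in\mathbb R^N$ write $\zeta(V)=\zeta\cdot\underline{\dim}\,V$. The pair $(V,v)$ is *$\zeta$-semistable* if

- **(A)** $\zeta(U)\le0$ for every submodule $U$;
- **(B)** $\zeta(U)\le\zeta(V)$ for every submodule $U$ containing $v$.

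It is *stable* if moreover (A) is strict for $U\neq0$ and (B) is strict for $U\ne V$. Let $\mathfrak M_\zeta(\beta)$ be the moduli space of semistable framed modules with dimension vector $\beta$, and put
$$Z_\zeta=\sum_\beta\chi(\mathfrak M_\zeta(\beta))\,q^\beta\in\mathbb Z[[q_0,\dots,q_{N-1}]].$$

The *positive roots* are the vectors
$$\alpha_{ab}=\sum_{k\in\mathbb Z,\ a<k<b}e_{k\bmod N}\in\mathbb Z^N,$$
where $a<b$ are half-integers. Such a root is *real* if $a\not\equiv b\pmod N$. Otherwise it is a multiple of $\delta=(1,\dots,1)$. Call $\zeta$ *generic* if it is orthogonal to no positive root. For a root $\alpha$ with coordinates $\alpha_k$, put $\varepsilon(\alpha)=(-1)^{\sum\alpha_k}$, where the sum is over the vertices without a loop.

**Theorem 1** (Nagao [N1, Theorem 2.20]). *Let $\zeta^\circ$ be orthogonal to a positive real root $\alpha$ and to no other positive root. Put $\zeta^\pm=\zeta^\circ\pm(\eta,\dots,\eta)$ with $\eta>0$ sufficiently small. Then*
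$$Z_{\zeta^-}=\bigl(1-\varepsilon(\alpha)q^\alpha\bigr)^{-\varepsilon(\alpha)\alpha_0}\,Z_{\zeta^+}.$$

We prove this by computing each $Z_\zeta$ outright. Put
$$f_{ab}(u)=\begin{cases}(1-u)^{-1}&\text{if }t_a=t_b,\\ 1+u&\text{if }t_a\ne t_b.\end{cases}$$

**Theorem 2.** *For every generic $\zeta$,*
$$Z_\zeta=\prod_{\substack{a<0<b\\ \zeta\cdot\alpha_{ab}<0}}f_{ab}(q^{\alpha_{ab}}).$$

*Proof that Theorem 2 implies Theorem 1.* There are finitely many roots modulo $\delta$, and $\zeta^\circ\cdot\delta\neq0$. So for small $\eta$ the parameters $\zeta^\pm$ are generic and have the same sign on each positive root other than $\alpha$, while $\zeta^-\cdot\alpha<0<\zeta^+\cdot\alpha$.

The intervals $(a,b)$ with $\alpha_{ab}=\alpha$ are the translates of one interval by $N\mathbb Z$, and exactly $\alpha_0$ of them contain $0$. The sequence $t$ changes value precisely at the vertices without a loop, so $t_a=t_b$ if and only if $\varepsilon(\alpha)=1$. Each of the $\alpha_0$ extra factors therefore equals $(1-\varepsilon(\alpha)q^\alpha)^{-\varepsilon(\alpha)}$. ∎

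## 2. Earlier proofs, and what is new

Three approaches to these formulas are known.

1. **Analysis of a wall.** Nagao and Nakajima [NN] treated the conifold, and Nagao [N1] the general case. The proof in [N1] uses the Calabi–Yau Koszul resolution of $A$ and classifies the stable modules on a wall through preprojective algebras. It then computes their self-extensions and compares the two sides of the wall by flag-variety fibrations.
2. **Derived mutation and crystals.** Tilting equivalences identify the moduli spaces with spaces of quotients of a module over a mutated algebra ([NN, §4], following [CJ]; [N1, §3]; [N3]). The torus-fixed quotients are matched with crystal configurations. These are counted by dimer shuffling [Y, N2] or vertex operators [ORV, N3, Su].
3. **Hall algebras.** One can apply general wall-crossing theory [JS, Mo], together with a separate evaluation for the algebra at hand. Morrison and Nagao [MN] obtain in this way a motivic product formula in every chamber.

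**What is new here is the proof, not the formulas.** It is closest to the second approach, but we localize *before* mutating. Localization removes the periodicity, so we can mutate at a single vertex of a finite line. This has three effects.

- Mutation becomes one elementary lemma (Lemma 5), with no distinction between vertices with and without loops. It replaces the tilting theory, the comparison of t-structures and the construction of the crystal model.
- All chambers are treated alike. Periodic mutations act through the affine Weyl group and preserve $\zeta\cdot\delta$, so the second approach must handle its two signs separately. On a finite line the group is a symmetric group, and every list can be sorted.
- The exponent $\alpha_0$ and the sign $\varepsilon(\alpha)$ come from counting intervals, as above, with no Ext computation.

We use no derived categories, Ext groups, Hall algebras or Harder–Narasimhan filtrations, and no result from the papers just cited. Apart from textbook algebra, we use two general facts.

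- The space $\mathfrak M_\zeta(\beta)$ exists as a quasi-projective GIT quotient. When all semistable objects are stable, its points are their isomorphism classes [K].
- If a torus $T$ acts on a complex variety $X$, then $\chi(X)=\chi(X^T)$ [BB].

The individual steps have precedents. Describing fixed points by covering quivers is due to Reineke [R] and Weist [W]. Lemma 5 is a reflection functor in the tradition of [BGP, CBH]. The estimate in Lemma 3 is standard for preprojective algebras. Lemma 6 is the known count of interlacing partitions by the Cauchy identities (see [Mac, I.5] and [BBCCR]). We prove all of these steps in full.

## 3. Preliminaries

We first rewrite the relations. *An $A$-module is the same as a family of $S$-modules $V_k$, $k\in\mathbb Z/N$, with $S$-linear maps $x_i,y_i$ such that*
$$x_iy_i=t_i,\qquad y_ix_i=t_i.\tag{2}$$
Indeed, given an $A$-module, let $t_{k-1/2}$ and $t_{k+1/2}$ act on $V_k$ by (2). If they are the same variable, this is consistent by the last relation in (1), and we let the other variable act by $r_k$. The maps $x_i,y_i$ commute with $t_i$ automatically. The first two relations in (1) say exactly that they commute with the other variable. Then $z$ and $w$ commute, by (2). The construction is clearly reversible.

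From now on $\zeta$ is generic.

**Lemma 3.** *Every semistable framed module $(V,v)$ is stable, and its only automorphism fixing $v$ is the identity. In particular, no proper direct summand of $V$ contains $v$.*

*Proof.* Suppose equality holds in (A) with $U\ne0$, or in (B) with $U\ne V$. Then $C=U$, respectively $C=V/U$, is a nonzero module with $\zeta(C)=0$ whose submodules all have $\zeta\le0$. Replace $C$ by a minimal nonzero submodule with $\zeta=0$. Now all proper nonzero submodules of $C$ have $\zeta<0$. An endomorphism $g$ satisfies $\zeta(\ker g)+\zeta(\operatorname{im}g)=0$, so it is zero or invertible. Hence $\operatorname{End}C=\mathbb C$, and $z,w$ act by scalars.

Let $c_k=\dim C_k$, and write $x=\sum x_i$, $y=\sum y_i$. The space of all pairs of maps with the same sources and targets as $(x,y)$ has dimension $2\sum c_kc_{k+1}$ and carries the symplectic form $\operatorname{tr}(x'y''-x''y')$. The pairs $([g,x],[g,y])$ with $g\in\bigoplus_k\operatorname{End}_{\mathbb C}C_k$ form a subspace of dimension $\sum c_k^2-1$. This subspace is isotropic: since $[x,y]$ is scalar on each $C_k$,
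$$\operatorname{tr}\bigl([g,x][g',y]-[g',x][g,y]\bigr)=\operatorname{tr}\bigl([g,g'][x,y]\bigr)=0.$$
Thus $\sum c_k^2-1\le\sum c_kc_{k+1}$, that is, $\sum(c_{k+1}-c_k)^2\le2$. So the cyclic sequence $(c_k)$ is constant, or it rises once by $1$ and falls once by $1$. In either case it is a positive root, contradicting genericity.

If an automorphism $g\ne1$ fixes $v$, then $\operatorname{im}(g-1)\cong V/\ker(g-1)$ has $\zeta<0$ by (A) and $\zeta>0$ by (B), which is impossible. ∎

## 4. Unrolling

Grade $S$ by $\mathbb Z^2$ in the usual way, and fix $n\ge1$. A *letter* is a half-integer $i$ with $|i|<n$. A *word* $\omega$ is an ordering of the $2n$ letters, and $\omega_0$ denotes the increasing word. A word labels, from left to right, the edges of the line with vertices $-n,\dots,n$.

An *$\omega$-chain* consists of graded $S$-modules $V_{-n},\dots,V_n$ and, along the edge labelled $i$, two $S$-linear maps satisfying (2): a map $x_i$ of degree $0$ pointing right, and a map $y_i$ of degree $\deg t_i$ pointing left. Morphisms have degree $0$, and subchains are graded. A chain is *finite* if it is finite-dimensional and $V_{-n}=V_n=0$.

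We frame chains by a chain $P^\omega$ of principal ideals of $S$. The ideal $P^\omega_m$ is generated by the product of the $t_a$ over all negative letters $a$ to the right of the vertex $m$. Each $x_i$ is the inclusion, and each $y_i$ is multiplication by $t_i$. Thus
$$\text{on }P^\omega,\quad x_i\text{ is bijective for }i>0\quad\text{and}\quad y_i\text{ is bijective for }i<0.\tag{3}$$
A *framed $\omega$-chain* is a finite $\omega$-chain $V$ with a morphism $s\colon P^\omega\to V$.

Choose real numbers $\theta_i$ with $\theta_{k-1/2}-\theta_{k+1/2}=\zeta_{k\bmod N}$. Then
$$\theta_a-\theta_b=\zeta\cdot\alpha_{ab}\qquad(a<b),\tag{4}$$
so the $\theta_i$ are distinct. For a finite chain $V$, let $d_i(V)$ be the dimension at the right end of the edge labelled $i$ minus the dimension at its left end. With formal variables $u_i$, put
$$\theta(V)=\sum_i\theta_i\,d_i(V),\qquad \operatorname{wt}(V)=\prod_iu_i^{d_i(V)}.$$
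If $i$ immediately precedes $j$ in $\omega$, then the dimension at the vertex between them has coefficient $\theta_i-\theta_j$ in $\theta(V)$.

Call a framed chain *semistable* if its subchains satisfy (A) and (B), with $\theta$ in place of $\zeta$ and $\operatorname{im}s$ in place of $v$.

An $\omega_0$-chain *rolls up* to an $A$-module by summing the $V_m$ over each residue class modulo $N$. This turns $\theta(V)$ into $\zeta(V)$. It turns $\operatorname{wt}(V)$ into $q^{\underline{\dim}V}$ under the substitution
$$u_{k-1/2}/u_{k+1/2}\longmapsto q_{k\bmod N}.\tag{5}$$

**Lemma 4.** *The torus $T=(\mathbb C^*)^3$ acts on $\mathfrak M_\zeta(\beta)$. If $\sum\beta_k\le n$, its fixed points correspond bijectively to the isomorphism classes of semistable framed $\omega_0$-chains that roll up to dimension vector $\beta$.*

*Proof.* Grade $A$ by $\mathbb Z\times\mathbb Z^2$, giving $x_i$ degree $(1,0)$, $y_i$ degree $(-1,\deg t_i)$, and a loop degree $(0,\deg t)$, where $t$ is the variable it represents. The relations are homogeneous, so $T$ acts by rescaling the arrows.

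For a stable $(V,v)$, consider the algebraic group
$$\Bigl\{(\tau,g)\in T\times\prod_k GL(V_k)\ :\ gv=v,\ \ ghg^{-1}=\tau^{\deg h}h\text{ for every arrow }h\Bigr\}.$$
Its projection to $T$ is injective by Lemma 3. It is surjective, and hence an isomorphism, exactly when $(V,v)$ is a fixed point. So $(V,v)$ is fixed if and only if $V$ has a grading compatible with that of $A$ in which $\deg v=0$, and this grading is then unique.

For $m\in\mathbb Z$, let $\widetilde V_m$ be the part of $V_{m\bmod N}$ whose degree has first coordinate $m$. Then $\bigoplus_m\widetilde V_m$ is a direct summand containing $v$, so it is all of $V$. Likewise, the set of $m$ with $\widetilde V_m\ne0$ is empty or an interval containing $0$, since a gap would split off a summand. This set therefore lies strictly between $-n$ and $n$, and $\widetilde V$ is a finite $\omega_0$-chain.

A vector $v\in\widetilde V_0$ of degree $0$ is the same as a morphism $s\colon P^{\omega_0}\to\widetilde V$. Indeed, $P_0^{\omega_0}=S$, and by (3) the map $1\mapsto v$ extends uniquely so as to commute with the arrows pointing away from $0$. By (2) it then commutes with the other arrows as well.

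Finally, semistability of a graded framed module can be tested on graded submodules. Order $\mathbb Z^3$ lexicographically. For any submodule $U$, the leading homogeneous components of its elements span a graded submodule with the same dimension vector, which contains $v$ if $U$ does. So a framed chain is semistable if and only if the rolled-up module is. ∎

## 5. Sorting

**Lemma 5.** *Suppose $i$ immediately precedes $j$ in $\omega$, with $i<j$ and $\theta_i>\theta_j$. Let $\omega'$ be the word with these two letters exchanged. There is a weight-preserving bijection between isomorphism classes of semistable framed $\omega$-chains and of semistable framed $\omega'$-chains.*

*Proof.* Near the two edges, an $\omega$-chain $V$ and an $\omega'$-chain $V'$ have the form
$$L\underset{y_i}{\overset{x_i}{\rightleftarrows}}M\underset{y_j}{\overset{x_j}{\rightleftarrows}}R,\qquad\qquad L\underset{y_j}{\overset{x_j}{\rightleftarrows}}M'\underset{y_i}{\overset{x_i}{\rightleftarrows}}R.$$
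The *outer data* of either chain are what remains after deleting the middle module and keeping the two composites $X\colon L\to R$ and $Y\colon R\to L$. Put $D=L\oplus R$, with the degrees in $R$ raised by $\deg t_i$. Consider the homogeneous maps
$$\iota\colon M\to D,\quad m\mapsto(y_im,-x_jm),\qquad\qquad \pi\colon D\to M',\quad(l,r)\mapsto x_jl+y_ir.$$

*Step 1: chains with $\iota$ injective are equivalent to chains with $\pi$ surjective.* We show that both amount to outer data together with a graded submodule $M\subseteq D$ such that
$$(t_il,-Xl)\in M\quad\text{and}\quad(Yr,-t_jr)\in M\qquad\text{for all }l\in L,\ r\in R,\tag{6}$$
$$Xl+t_ir=0\quad\text{and}\quad t_jl+Yr=0\qquad\text{for all }(l,r)\in M.\tag{7}$$

If $\iota$ is injective, identify $M$ with its image, up to the shift in grading. The four maps must be
$$y_i(l,r)=l,\quad x_j(l,r)=-r,\quad x_il=(t_il,-Xl),\quad y_jr=(Yr,-t_jr).$$
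They are well defined exactly when (6) holds, and the relations (2) on $M$ are exactly (7).

If $\pi$ is surjective, write $M'=D/M$. The four maps must be
$$x_jl=[l,0],\quad y_ir=[0,r],\quad x_i[l,r]=Xl+t_ir,\quad y_j[l,r]=t_jl+Yr.$$
They are well defined exactly when (7) holds, and the relations (2) on $M'$ are exactly (6).

In both cases the formulas give the relations on $L$ and $R$ and the composites $X,Y$ automatically. In both cases a morphism of chains is a morphism of outer data respecting the submodule $M$. So we have an equivalence of categories $V\leftrightarrow V'$, characterized by equal outer data and the exactness of
$$0\to M\xrightarrow{\ \iota\ }L\oplus R\xrightarrow{\ \pi\ }M'\to0.\tag{8}$$
For finite chains, (8) gives $d_i(V)=d_i(V')$ and $d_j(V)=d_j(V')$. Hence $\theta$ and $\operatorname{wt}$ are preserved.

*Step 2: framings correspond.* The chains $P^\omega$ and $P^{\omega'}$ have the same outer data. For these chains the maps in (8) form a commutative square $x_jy_i=y_ix_j$. Since $i<j$, we have $i<0$ or $j>0$. By (3), two opposite sides of the square are then isomorphisms, so (8) is exact. Thus $P^\omega\leftrightarrow P^{\omega'}$, and framings of $V$ correspond bijectively to framings of $V'$.

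*Step 3: semistability corresponds.* The middle dimension has a positive coefficient in $\theta$ for $\omega$, and a negative one for $\omega'$.

If $V$ is semistable, then $\iota$ is injective, since otherwise its kernel is a subchain violating (A). If $V'$ is semistable, then $\pi$ is surjective. Otherwise, replacing $M'$ by $\operatorname{im}\pi$ gives a subchain violating (B); it contains the image of the framing because $\pi$ is surjective for $P^{\omega'}$. So Step 1 applies to all semistable chains.

Now let $V\leftrightarrow V'$ be corresponding framed chains. For a subchain $U$ of either, write $U_L$ and $U_R$ for its parts in $L$ and $R$. In $V$ we may enlarge the middle term of $U$ to $M\cap(U_L\oplus U_R)$. In $V'$ we may shrink it to $\pi(U_L\oplus U_R)$. Each operation gives a subchain, does not decrease $\theta$, and preserves the property of containing the image of the framing.

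It therefore suffices to test (A) and (B) on subchains of these two forms. They correspond to each other under Step 1, which preserves both $\theta$ and the property that the framing factors through the subchain. ∎

Start from $\omega_0$ and repeatedly exchange adjacent letters whose $\theta$-values are in decreasing order. No pair is exchanged twice, so a pair is still in its original order $i<j$ when it is exchanged. Hence Lemma 5 applies at every step. We end at the word $\omega_*$ in which the $\theta$-values increase.

For $\omega_*$, the dimension at every interior vertex has a negative coefficient in $\theta$. So (A) is automatic, and (B) says that no proper subchain contains $\operatorname{im}s$. That is,
$$\text{a framed $\omega_*$-chain is semistable if and only if $s$ is surjective.}\tag{9}$$

## 6. Counting

Let $G(\omega)$ be the sum of the weights of all finite quotient chains of $P^\omega$.

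Identify each $P_m^\omega$ with $S$ by its monomial generator. A finite quotient is then a sequence $(S/I_m)$, where the $I_m$ are monomial ideals of finite colength and $I_{\pm n}=S$. The condition on the ideals $I$ and $I'$ at the left and right ends of the edge $i$ is
$$t_iI\subseteq I'\subseteq I\quad\text{if }i<0,\qquad\qquad t_iI'\subseteq I\subseteq I'\quad\text{if }i>0.\tag{10}$$
So $G(\omega)$ is a power series in the $u_a$ with $a<0$ and the $u_b^{-1}$ with $b>0$. Its coefficients are finite, because the weight determines all the colengths.

**Lemma 6.** *We have $G(\omega)=\prod f_{ab}(u_a/u_b)$, the product being over all letters $a<0<b$ such that $a$ precedes $b$ in $\omega$.*

*Proof.* Induct on the number of such pairs. If there are none, (10) forces every $I_m=S$, and $G(\omega)=1$. Otherwise some such pair $a,b$ is adjacent. Let $\omega'$ be the word with $a,b$ exchanged, and put $u=u_a/u_b$. We must show that $G(\omega)=f_{ab}(u)\,G(\omega')$.

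Fix all ideals except the one between $a$ and $b$, and call its left and right neighbours $I$ and $J$. By (10), the middle ideal $K$ for $\omega$ and the middle ideal $H$ for $\omega'$ range over the monomial ideals of finite colength with
$$K_0:=t_aI+t_bJ\subseteq K\subseteq I\cap J,\qquad I+J\subseteq H\subseteq H_0:=(I:t_b)\cap(J:t_a).$$
Write $|I|=\dim S/I$. Up to a common factor, the two weights are $u^{|K|}$ and $u^{|I|+|J|-|H|}$. Since $|I|+|J|=|I\cap J|+|I+J|$, it suffices to prove
$$\sum_Ku^{\dim (I\cap J)/K}=f_{ab}(u)\sum_Hu^{\dim H/(I+J)}.\tag{11}$$
By symmetry assume $t_a=z$.

*Case $t_b=w$.* Both sums are empty unless $zI\subseteq J$ and $wJ\subseteq I$, so assume these inclusions. Then $(I\cap J)/K_0$ and $H_0/(I+J)$ are killed by $z$ and $w$, so any subset of their monomials spans a submodule. The two sums are therefore $(1+u)^p$ and $(1+u)^{p'}$, where $p$ and $p'$ are the dimensions of these two modules.

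Because $z$ and $w$ are coprime, the sequence
$$0\to S/H_0\xrightarrow{f\mapsto(wf,-zf)}S/I\oplus S/J\xrightarrow{(g,h)\mapsto zg+wh}S/K_0\to\mathbb C\to0$$
is exact. Hence $p-p'=|K_0|+|H_0|-|I|-|J|=1$, which proves (11).

*Case $t_b=z$.* Write $I=\bigoplus_{m\ge0}z^mw^{\lambda_m}\mathbb C[w]$, and describe $J,K,H$ in the same way by partitions $\mu,\kappa,\nu$. The conditions on $K$ and $H$ say that $\kappa_0\ge\max(\lambda_0,\mu_0)$, and that for each $m\geq 0$ both $\kappa_{m+1}$ and $\nu_m$ lie in the interval
$$\bigl[\max(\lambda_{m+1},\mu_{m+1}),\ \min(\lambda_m,\mu_m)\bigr].$$
These conditions already make $\kappa$ and $\nu$ partitions, so the parts can be chosen independently.

In (11), the part $\kappa_{m+1}$ contributes to the exponent its distance from the bottom of this interval, and $\nu_m$ contributes its distance from the top. Summing over either gives the same polynomial, which is zero if the interval is empty. The remaining part $\kappa_0$ gives the factor $(1-u)^{-1}$. ∎

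## 7. Proof of Theorem 2

By Lemma 5 and (9), the weights of the semistable framed $\omega_0$-chains sum to $G(\omega_*)$. By (4), for $a<b$ the letter $a$ precedes $b$ in $\omega_*$ exactly when $\zeta\cdot\alpha_{ab}<0$. So Lemma 6 gives
$$\sum_{\substack{\text{semistable framed}\\ \omega_0\text{-chains}/\cong}}\operatorname{wt}(V)=\prod_{\substack{-n<a<0<b<n\\ \zeta\cdot\alpha_{ab}<0}}f_{ab}(u_a/u_b).$$

Apply the substitution (5), which sends $u_a/u_b$ to $q^{\alpha_{ab}}$. If $\sum\beta_k\le n$, Lemma 4 shows that the coefficient of $q^\beta$ on the left is the number of $T$-fixed points of $\mathfrak M_\zeta(\beta)$. This number is finite, so it equals $\chi(\mathfrak M_\zeta(\beta))$.

The factors in Theorem 2 with $a<-n$ or $b>n$ equal $1$ up to terms of total degree greater than $n$. So the theorem holds in total degree at most $n$. Since $n$ is arbitrary, Theorem 2 follows, and with it Theorem 1. ∎

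**Remark.** The root $m\delta$ equals $\alpha_{ab}$ for exactly $mN$ pairs $a<0<b$. The imaginary roots therefore contribute $\prod_{m\ge1}(1-q^{m\delta})^{-mN}$ when $\zeta\cdot\delta<0$, and $1$ otherwise. So the proof also gives the factor for the imaginary wall, which the argument of [N1] does not cover. It is the factor in the Euler characteristic DT/PT correspondence (compare [T]).
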